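\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]

\def\epsilon{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\Mf}{\mathcal M_f(X)}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Pressure of level sets by independent sampling]{The Variational Principle for the Pressure of Birkhoff level sets, by independent sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous map of a compact metric space which has the specification property. A theorem of Thompson expresses the Pesin--Pitskel pressure of each level set of the Birkhoff average of a continuous function as a supremum over invariant measures. We give a short proof of this theorem in its full generality. For the lower bound, we sample points $x_1,x_2,\ldots$ independently from an invariant measure, which need not be ergodic, and shadow $x_k$ for $k$ steps. The strong law of large numbers then replaces the approximation by ergodic measures, Katok's entropy formula and the Moran fractal of the earlier proofs. The same argument gives the pressure of the set of generic points of any invariant measure.
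\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space $(X,d)$. A continuous function $\varphi:X\to\IR$ sorts the points whose Birkhoff averages converge into the level sets
\[
X(\varphi,\alpha)=\Big\{x\in X:\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\varphi(f^ix)=\alpha\Big\}.
\]
Thompson \cite{Tho} showed that if $f$ has the specification property, then the topological pressure of a continuous function $\psi$ on a non-empty level set is
\begin{equation}\label{main}
P_{X(\varphi,\alpha)}(\psi)=\sup\Big\{h_\mu+\int\psi\,d\mu:\mu\in\Mf,\ \int\varphi\,d\mu=\alpha\Big\}.
\end{equation}
Our purpose is to give a simpler proof of this result (theorem \ref{thm}). We add no hypotheses. In particular, the entropy may be infinite, the entropy map need not be upper semi-continuous, and $\alpha$ may be an endpoint of the spectrum.

For $\psi=0$, formula (\ref{main}) was obtained for subshifts of finite type by Fan, Feng and Wu \cite{FFW}, in a hyperbolic setting by Barreira and Saussol \cite{BS}, and under specification by Takens and Verbitskiy \cite{TV}.

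Pfister and Sullivan \cite{PfS} and Fan, Liao and Peyri\`ere \cite{FLP} derived the case $\psi=0$ from a formula for the entropy of the set of generic points of an invariant measure. For the corresponding approach to pressure, see Pei and Chen \cite{PC} and, for a class of subshifts, Zhao and Chen \cite{ZC}.

Climenhaga \cite{Cl} gave a thermodynamic argument which avoids gluing orbits. It requires unique equilibrium states for a dense subspace of potentials, which we do not assume.

The main difficulty is the lower bound, because the measures in (\ref{main}) need not be ergodic and may give $X(\varphi,\alpha)$ measure zero. The proofs that we know for general maps with specification follow a common plan. One approximates $\mu$ using ergodic measures, and extracts large separated sets of typical orbit segments from the ergodic theorem and a version of Katok's entropy formula \cite{K}. One then glues these segments into a Moran fractal inside the level set, and estimates the entropy or pressure of the fractal. For (\ref{main}), this is carried out in \cite{Tho} together with \cite{Tho2}.

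We work with $\mu$ itself. If $x_k$ has law $\mu$, then the sum of $\varphi$ along the first $k$ iterates of $x_k$ may be far from $k\int\varphi\,d\mu$, but this is exactly its mean. For independent $x_1,x_2,\ldots$ the deviations average out, so there is no need to select typical segments. The same averaging applies to the information function of a partition, and this produces the entropy. Our lower bound therefore uses no ergodic decomposition, no ergodic theorem, neither the Shannon--McMillan--Breiman theorem nor Katok's formula, and no separated sets. No fractal is built, and no measure on one. Beyond basic measure theory, we quote only the textbook facts in \S\ref{facts}.

Several ingredients are borrowed. The upper bound is Misiurewicz's proof of the variational principle \cite{Mi}, applied to approximate level sets like those in \cite{TV,FLP}. We claim no novelty for it. Repeated shadowing with summable errors, as in lemma \ref{shadow}, is standard \cite{Si,TV}. Concatenating independent blocks of growing length is a familiar device in symbolic dynamics (see for example \cite{FFW,JJOP}). The comparison of dynamical balls with a partition whose boundary is null comes from \cite{K,BK}, and our last step is the mass distribution principle. What we have not found elsewhere is the use of unselected samples from a non-ergodic measure in place of the whole Moran construction.

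Definitions and quoted facts are collected in \S\ref{sec2}. The theorem is proved in \S\ref{sec3}. In \S\ref{sec4}, we apply the argument to generic points and to ratios of Birkhoff sums.

\section{Preliminaries}\label{sec2}

Throughout, $(X,d)$ is a compact metric space and $f:X\to X$ is continuous. We write $C(X)$ for the continuous real functions on $X$, with the supremum norm, and $\Mf$ for the invariant Borel probability measures. For a function $g$, we put $S_ng=\sum_{i=0}^{n-1}g\circ f^i$ and
\[
\Var(g,c)=\sup\{|g(x)-g(y)|:d(x,y)\le c\}.
\]
We let $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$ and $B_n(x,\epsilon)=\{y:d_n(x,y)<\epsilon\}$.

\subsection{Topological pressure of a subset}
For $Z\subset X$, $\psi\in C(X)$ and $s\in\IR$, set
\[
M(Z,s,\epsilon,N,\psi)=\inf\sum_i\exp\Big(-sn_i+\sup_{B_{n_i}(z_i,\epsilon)}S_{n_i}\psi\Big).
\]
Here the infimum runs over the finite or countable covers of $Z$ by balls $B_{n_i}(z_i,\epsilon)$ with $z_i\in X$ and $n_i\ge N$. This quantity is non-decreasing in $N$ and non-increasing in $s$.

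\begin{definition}[Pesin and Pitskel, see \cite{Pe}]
The pressure of $\psi$ on $Z$ is $P_Z(\psi)=\lim_{\epsilon\to0}P_Z(\psi,\epsilon)$, where
\[
P_Z(\psi,\epsilon)=\inf\Big\{s:\lim_{N\to\infty}M(Z,s,\epsilon,N,\psi)=0\Big\}.
\]
\end{definition}

\subsection{Specification}
As in \cite{Tho}, the shadowing point is not required to be periodic.

\begin{definition}
The map $f$ has the specification property if for each $\epsilon>0$ there is a positive integer $m(\epsilon)$ such that the following holds. Given points $x_1,\ldots,x_k$ and integers $0\le a_j\le b_j$ with $a_{j+1}-b_j\ge m(\epsilon)$ for $1\le j<k$, some $y\in X$ satisfies
\[
d(f^{a_j+p}y,f^px_j)<\epsilon\qquad(1\le j\le k,\ 0\le p\le b_j-a_j).
\]
\end{definition}

\subsection{Partitions and the law of large numbers}\label{facts}
All partitions are finite and Borel. For a partition $\xi$, let $\xi(x)$ be the atom containing $x$, let $\partial\xi$ be the union of the boundaries of the atoms, and let $\xi^n=\bigvee_{i=0}^{n-1}f^{-i}\xi$. The entropy $H_\nu(\xi)=-\sum_{A\in\xi}\nu(A)\log\nu(A)$ is at most $\log\#\xi$. It is monotone and subadditive in $\xi$, and concave in $\nu$. For $\mu\in\Mf$, we have $h_\mu(f,\xi)=\lim_n\frac1nH_\mu(\xi^n)$ and $h_\mu=\sup_\xi h_\mu(f,\xi)$. We use two further facts.

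\begin{enumerate}
\item[(A)] If $\mu\in\Mf$, there are partitions $\xi$ of arbitrarily small diameter with $\mu(\partial\xi)=0$. Moreover, $h_\mu(f,\xi)\to h_\mu\in[0,\infty]$ as the diameter of $\xi$ tends to $0$ \cite[Lemma 8.5 and Theorem 8.3]{Wa}.
\item[(B)] (Kolmogorov's strong law \cite[Chapter IV, \S3]{Sh}.) If $Y_1,Y_2,\ldots$ are independent random variables, $0<b_k\uparrow\infty$ and $\sum_k\mathbb E(Y_k^2)/b_k^2<\infty$, then $b_k^{-1}\sum_{j=1}^k(Y_j-\mathbb EY_j)\to0$ almost surely.
\end{enumerate}

\section{Results}\label{sec3}

\begin{theorem}[Thompson]\label{thm}
Let $f$ have the specification property, let $\varphi,\psi\in C(X)$, and let $\alpha\in\IR$ be such that $X(\varphi,\alpha)\neq\emptyset$. Then
\[
P_{X(\varphi,\alpha)}(\psi)=\sup\Big\{h_\mu+\int\psi\,d\mu:\mu\in\Mf,\ \int\varphi\,d\mu=\alpha\Big\}.
\]
\end{theorem}

In this section, we write $Z=X(\varphi,\alpha)$ and denote the supremum by $C$.

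\subsection{Upper Bound on the pressure}\label{upper}
This half does not use specification. Fix $\epsilon>0$ and a real number $s$ with $s+\Var(\psi,\epsilon)<P_Z(\psi,\epsilon)$. We show that $s\le C$. This gives $P_Z(\psi,\epsilon)\le C+\Var(\psi,\epsilon)$, and hence $P_Z(\psi)\le C$.

For $n,j\ge1$, let $E_{n,j}$ be a maximal subset of
\begin{equation}\label{approx}
\Big\{x\in X:\Big|\frac1nS_n\varphi(x)-\alpha\Big|\le\frac1j\Big\}
\end{equation}
whose points are at mutual $d_n$-distance at least $\epsilon$. It is finite, and we put $W_{n,j}=\sum_{x\in E_{n,j}}e^{S_n\psi(x)}$. For any $j$ and $N$, the balls $B_n(x,\epsilon)$ with $n\ge N$ and $x\in E_{n,j}$ cover $Z$. Therefore
\[
M(Z,s+\Var(\psi,\epsilon),\epsilon,N,\psi)\le\sum_{n\ge N}e^{-ns}W_{n,j}.
\]
The left side does not tend to $0$ as $N\to\infty$, so the series diverges for every $j$. We can thus choose $n_j\ge j$ with $W_{n_j,j}\ge e^{n_js}/n_j^2$. Define probability measures
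\[
\sigma_j=\frac1{W_{n_j,j}}\sum_{x\in E_{n_j,j}}e^{S_{n_j}\psi(x)}\delta_x,\qquad
\mu_j=\frac1{n_j}\sum_{i=0}^{n_j-1}\sigma_j\circ f^{-i}.
\]
Along a subsequence, $\mu_j$ converges weak$^*$ to a measure $\mu$, which is invariant because $n_j\to\infty$. By (\ref{approx}), $|\int\varphi\,d\mu_j-\alpha|\le1/j$, so $\int\varphi\,d\mu=\alpha$.

Take a partition $\xi$ of diameter less than $\epsilon$ with $\mu(\partial\xi)=0$. An atom of $\xi^{n_j}$ contains at most one point of $E_{n_j,j}$, so
\[
H_{\sigma_j}(\xi^{n_j})+n_j\int\psi\,d\mu_j=\log W_{n_j,j}\ge n_js-2\log n_j.
\]
Fix $q\ge1$. For each residue $r$ modulo $q$, the partition $\xi^{n_j}$ is refined by the join of $\xi^q$ and the partitions $f^{-i}\xi^q$ with $0\le i<n_j$ and $i\equiv r$. We apply subadditivity, sum over $r$, and use concavity to get
\[
qH_{\sigma_j}(\xi^{n_j})\le q^2\log\#\xi+\sum_{i=0}^{n_j-1}H_{\sigma_j}(f^{-i}\xi^q)\le q^2\log\#\xi+n_jH_{\mu_j}(\xi^q).
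\]
Since $\mu$ is invariant, $\mu(\partial\xi^q)=0$, so $H_{\mu_j}(\xi^q)\to H_\mu(\xi^q)$ along our subsequence. The last two displays now give $s\le\frac1qH_\mu(\xi^q)+\int\psi\,d\mu$. Letting $q\to\infty$, we obtain $s\le h_\mu+\int\psi\,d\mu\le C$.

\medskip
We remark that the 2008 preprint of \cite{Tho} reaches this bound through the lower capacity pressure of $Z$. We avoid that quantity because it can exceed $C$. For the full shift on $\{0,1\}$ with $\varphi(x)=x_0$, $\alpha=0$ and $\psi=0$, the set $Z$ is dense and so has capacity entropy $\log2$, while $C=0$.

\subsection{Lower Bound on the pressure}\label{lower}
Fix $\mu\in\Mf$ with $\int\varphi\,d\mu=\alpha$, a partition $\xi$ with $\mu(\partial\xi)=0$, and $\gamma>0$. Write $h=h_\mu(f,\xi)$, which is finite. By (A), it suffices to prove that for all small $\epsilon>0$,
\begin{equation}\label{goal}
P_Z(\psi,\epsilon)\ge s:=h+\int\psi\,d\mu-3\gamma.
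\end{equation}
Consider the bounded Borel function
\[
\beta(x)=\log\#\{A\in\xi:d(x,A)<4\epsilon\}.
\]
If $x\notin\partial\xi$, then $\beta(x)=0$ once $\epsilon$ is small enough. By bounded convergence, $\int\beta\,d\mu<\gamma$ for all small $\epsilon$. We fix any such $\epsilon$.

Let $\Omega$ be the space of sequences $\omega=(x_1,x_2,\ldots)$ in $X$, with the product measure $\IP=\mu\times\mu\times\cdots$. We shall attach a point $y(\omega)$ to each sequence, and show that it typically lies in $Z$ but is unlikely to lie in any given ball.

\subsubsection{Construction of the points $y(\omega)$}
The next lemma is our only use of specification.

\begin{lemma}\label{shadow}
There are integers $a_k$ with $a_1=0$, $a_{k+1}\ge a_k+k$ and $a_k\sim k^2/2$, and numbers $\epsilon_k\in(0,\epsilon]$ with $\epsilon_k\to0$, such that for every $\omega\in\Omega$ some point $y(\omega)\in X$ satisfies
\[
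d_k(f^{a_k}y(\omega),x_k)\le\epsilon_k\quad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
Let $m_r=m(2^{-r}\epsilon)$. Choose $1=k_1<k_2<\cdots$ with $k_r\ge rm_r$ for $r\ge2$, and put $r(k)=r$ when $k_r\le k<k_{r+1}$. Then $r(k)\to\infty$ and $m_{r(k)}=o(k)$. The sequences
\[
a_1=0,\qquad a_{k+1}=a_k+k+m_{r(k+1)},\qquad\epsilon_k=2^{1-r(k)}\epsilon
\]
therefore have the stated behaviour.

Given $\omega$, we choose $y_1,y_2,\ldots$ in turn. One application of specification with precision $2^{-r}\epsilon$ gives a point $y_r$ such that
\[
d_k(f^{a_k}y_r,x_k)<2^{-r}\epsilon\quad\text{whenever }r(k)=r,
\]
and also, if $r\ge2$, such that $d_t(y_r,y_{r-1})<2^{-r}\epsilon$ for $t=a_{k_r}-m_r$. The interval $[0,t)$ contains $[a_k,a_k+k)$ whenever $r(k)<r$. So for all $r\ge r(k)$,
\[
d_k(f^{a_k}y_r,x_k)<\sum_{i=r(k)}^r2^{-i}\epsilon<\epsilon_k.
\]
Let $y(\omega)$ be any limit point of the sequence $(y_r)$.
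\end{proof}

We fix one choice of $y(\omega)$ for each $\omega$. It need not depend measurably on $\omega$.

For $n\ge1$, let $k(n)$ be the largest $k$ with $a_k+k\le n$. Then $n\sim k(n)^2/2$, so the disjoint intervals $[a_j,a_j+j)$ with $j\le k(n)$ contain all but $o(n)$ of the integers in $[0,n)$. For $g\in C(X)$ we have $\Var(g,\epsilon_j)\to0$. Hence, uniformly in $\omega$,
\begin{equation}\label{sums}
\Big|S_ng(y(\omega))-\sum_{j\le k(n)}S_jg(x_j)\Big|\le\sum_{j\le k(n)}j\Var(g,\epsilon_j)+o(n)\|g\|=o(n).
\end{equation}

\subsubsection{Typical sequences}
Let $I_j(x)=-\log\mu(\xi^j(x))$, which is finite $\mu$-almost everywhere.

\begin{lemma}\label{lln}
Let $g$ be a bounded Borel function. For $\IP$-almost every $\omega$,
\[
\frac1n\sum_{j\le k(n)}S_jg(x_j)\to\int g\,d\mu\qquad\text{and}\qquad\frac1n\sum_{j\le k(n)}I_j(x_j)\to h.
\]
\end{lemma}

\begin{proof}
Suppose that $Y_j$ are independent, $\mathbb E(Y_j^2)=O(j^2)$ and $\mathbb EY_j/j\to c$. By (B) with $b_k=k^2$, almost surely $\sum_{j\le k}Y_j=ck^2/2+o(k^2)$, and so $\frac1n\sum_{j\le k(n)}Y_j\to c$.

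This applies to $Y_j=S_jg(x_j)$, which is bounded by $j\sup|g|$ and has mean $j\int g\,d\mu$ because $\mu$ is invariant.

For $Y_j=I_j(x_j)$ the mean is $H_\mu(\xi^j)$, so only the second moment needs checking. Put $u=I_j-j\log\#\xi$. Each atom of $\xi^j$ of positive measure contributes $(\#\xi)^{-j}$ to $\int e^u\,d\mu$. Thus $\int(u^+)^2\,d\mu\le2\int e^u\,d\mu\le2$. Since $0\le I_j\le j\log\#\xi+u^+$, we get $\int I_j^2\,d\mu=O(j^2)$.
\end{proof}

For $\omega\in\Omega$ and $k=k(n)$, define the rectangle
\[
R_n(\omega)=\xi^1(x_1)\times\xi^2(x_2)\times\cdots\times\xi^k(x_k)\times X\times X\times\cdots.
\]
It contains $\omega$, and its measure is $\exp(-\sum_{j\le k}I_j(x_j))$.

Apply lemma \ref{lln} with $g=\varphi$, $\psi$ and $\beta$. By Egorov's theorem, all the resulting limits are uniform on some measurable set $G\subset\Omega$ with $\IP(G)\ge1/2$. In view of (\ref{sums}), we have $y(\omega)\in Z$ for every $\omega\in G$, and there is an $N$ such that for all $\omega\in G$ and $n\ge N$,
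\begin{align}
\sum_{j\le k(n)}S_j\beta(x_j)&\le n\gamma,\label{few}\\
\IP(R_n(\omega))&\le e^{-n(h-\gamma)},\label{small}\\
S_n\psi(y(\omega))&\ge n\Big(\int\psi\,d\mu-\gamma\Big).\label{weight}
\end{align}

\subsubsection{The covering estimate}
For a ball $B=B_n(z,\epsilon)$, let $U_B$ be the union of the rectangles $R_n(\omega)$ over all $\omega\in G$ with $y(\omega)\in B$. There are only finitely many rectangles for each $n$, so $U_B$ is measurable.

\begin{lemma}\label{ball}
If $n\ge N$, then $\IP(U_B)\le\exp(-sn+\sup_BS_n\psi)$.
\end{lemma}

\begin{proof}
We may assume that $y(\omega')\in B$ for some $\omega'=(x_1',x_2',\ldots)\in G$, since otherwise $U_B$ is empty. If also $y(\omega)\in B$, then $d_n(y(\omega),y(\omega'))<2\epsilon$, and lemma \ref{shadow} gives
\[
d_j(x_j,x_j')<4\epsilon\quad\text{for all }j\le k(n).
\]
So for $0\le i<j\le k(n)$, there are at most $\exp\beta(f^ix_j')$ possibilities for the atom $\xi(f^ix_j)$. These atoms determine $R_n(\omega)$. By (\ref{few}) for $\omega'$, the set $U_B$ is a union of at most $e^{n\gamma}$ rectangles, and each of them satisfies (\ref{small}). Using (\ref{weight}) for $\omega'$, we conclude that
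\[
\IP(U_B)\le e^{-n(h-2\gamma)}\le\exp\big(-sn+S_n\psi(y(\omega'))\big)\le\exp\Big(-sn+\sup_BS_n\psi\Big).\qedhere
\]
\end{proof}

Now take any finite or countable cover of $Z$ by balls $B^i=B_{n_i}(z_i,\epsilon)$ with $n_i\ge N$. Since $y(G)\subset Z$, the sets $U_{B^i}$ cover $G$. By lemma \ref{ball},
\[
\frac12\le\sum_i\IP(U_{B^i})\le\sum_i\exp\Big(-sn_i+\sup_{B^i}S_{n_i}\psi\Big).
\]
Thus $M(Z,s,\epsilon,N,\psi)\ge1/2$. This proves (\ref{goal}), and with it theorem \ref{thm}. \qed

\section{Application to Generic Points and Ratios}\label{sec4}

For $\mu\in\Mf$, let $G_\mu$ be the set of points $x$ such that $\frac1nS_ng(x)\to\int g\,d\mu$ for every $g\in C(X)$. Our argument also gives the known formula for the pressure of $G_\mu$. When $\psi=0$, the upper bound is due to Bowen \cite{Bo} and the lower bound is in \cite{PfS,FLP}. For pressure, see \cite{PC,ZC}.

\begin{theorem}
If $f$ has the specification property, $\mu\in\Mf$ and $\psi\in C(X)$, then $P_{G_\mu}(\psi)=h_\mu+\int\psi\,d\mu$.
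\end{theorem}

\begin{proof}
Let $g_1,g_2,\ldots$ be dense in $C(X)$, and take $Z=G_\mu$. In \S\ref{upper}, replace the set (\ref{approx}) by
\[
\Big\{x\in X:\Big|\frac1nS_ng_l(x)-\int g_l\,d\mu\Big|\le\frac1j\text{ for all }l\le j\Big\}.
\]
The measures $\mu_j$ then converge to the given $\mu$, and we obtain $P_{G_\mu}(\psi)\le h_\mu+\int\psi\,d\mu$.

In \S\ref{lower}, remove from $G$ the null set on which lemma \ref{lln} fails for some $g_l$. By (\ref{sums}), we then have $y(G)\subset G_\mu$. This inclusion is the only property of $Z$ used in the covering estimate, so the lower bound follows.
\end{proof}

The application to suspension flows in \cite{Tho} rests on a version of (\ref{main}) for ratios of Birkhoff sums, which needs no separate construction. Let $\rho\in C(X)$ be strictly positive. Since $\frac1nS_n\rho$ lies between two positive constants, $S_n\varphi(x)/S_n\rho(x)\to\alpha$ if and only if $x\in X(\varphi-\alpha\rho,0)$. When this set is non-empty, theorem \ref{thm} shows that the pressure of $\psi$ on it is
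\[
\sup\Big\{h_\mu+\int\psi\,d\mu:\mu\in\Mf,\ \frac{\int\varphi\,d\mu}{\int\rho\,d\mu}=\alpha\Big\}.
\]

\end{document}
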